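# Exact Solution of a Model for Fracture in Fibrous Materials

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Bernardes–Moreira fiber bundle, which breaks through thermally activated cascades while it is pulled at constant velocity, is solved in (1+1) dimensions. For every temperature and traction velocity, the stress vs. strain diagram, the fracture energy and the histogram of crack sizes are proved to converge, for large bundles, to explicit quadratures. For smooth traction the energy rises from its brittle value with a slope that does not depend on the velocity, and it has a maximum at finite temperature when the traction is slow. The histogram always has an exponential tail. In the brittle regime it consists of a power law with exponent 2, a plateau and a cutoff, all described by one formula with a uniform error bound. Finally, the low fracture energy found at high temperature and slow traction is proved to persist on every lattice of bounded coordination number.

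## I. INTRODUCTION

Whether a solid fails abruptly or gradually depends on the material, on the temperature and on the rate of loading. A brittle sample follows its elastic line until a few large cracks destroy it. A ductile sample accumulates small cracks and softens before it fails. Three measurements distinguish these behaviours: the stress vs. strain diagram, the area under it, and the sizes of the cracks.

Fiber bundles are among the simplest models in which these quantities can be studied. Analytical results are known for bundles with quenched thresholds and equal or local load sharing, reviewed in [1], and for bundles whose fibers have random lifetimes [2].

Bernardes and Moreira [3] introduced a bundle that is sensitive to both temperature and traction velocity, and studied it by simulation. They found brittle and ductile diagrams, a maximum of the energy as a function of temperature at slow traction, and an initial decay of the crack histogram with an exponent near 1.02. They left two problems open: the low-energy regime at high temperature and low velocity, and its fate in (2+1) dimensions. A later paper interpreted power-law histograms as self-organized criticality [4]. Versions with a constant applied force [5,6] or a different rupture law [7] followed. These studies are numerical, apart from locating the point at which a cascade becomes certain to propagate [5,6]. We know of no earlier solution of the model.

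In this paper the (1+1)-dimensional model is solved, and both open problems are addressed. The starting point is the exponential ansatz for blocks of sites, familiar from cooperative sequential adsorption [8,9]. We show that it survives cascades of unbounded range, that it gives the cascade sizes, and that it is the true large-size limit. The power law that we find arises from sweeping a parameter through an instability, a mechanism identified by Sornette [10].

The model is defined in section II. Section III treats the stress, the energy, the cracks and other lattices, in that order. Section IV contains the conclusions.

## II. THE MODEL

There are $N$ fibers, at positions $1,\dots,N$. Positions outside this range count as broken. The elastic constant and the critical deformation are set to 1. All unbroken fibers have the same strain $\delta$, and the stress $\sigma$ is $\delta$ times the unbroken fraction. When a fiber with $n$ unbroken neighbours is tested, it breaks with probability

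$$
\min\Big\{1,\frac{p}{n+1}\Big\},\qquad p=\exp\frac{\delta^2-1}{t}, \tag{2.1}
$$

where $t>0$ is the normalized temperature. For $n=2,1,0$ we denote this probability by

$$
a=\min\{1,p/3\},\qquad b=\min\{1,p/2\},\qquad c=\min\{1,p\}. \tag{2.2}
$$

A *trial* selects one of the $N$ positions uniformly at random. If the fiber there is unbroken, it is tested. If it breaks, it is the seed of a crack. The crack advances on each side by testing the next fiber, until a fiber survives or a broken one is met. The size of the crack is the number of fibers broken in the trial.

The wording of [3] leaves two conventions open. We let cracks advance on both sides. This is the rule spelled out in [5], and it allows one crack to cross the whole bundle, as described in [3]. We also draw the seeds from all positions, with replacement. Later versions [5–7] draw only unbroken fibers. That changes the relation between trials and strain, and is not treated here.

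Time is measured by the number $\tau$ of trials per fiber. A *protocol* is a nondecreasing function $p(\tau)$ with $0<p(0^+)<2$, and trial $j$ uses the value $p(j/N)$. (If $p(0^+)\ge2$, the first crack breaks the whole bundle.) Two protocols are of main interest:

$$
\text{stepwise traction: }\ \delta=v\lceil\tau/q\rceil,\qquad\quad
\text{smooth traction: }\ \delta=\nu\tau . \tag{2.3}
$$

The first is that of [3], in which each strain increment $v$ is followed by $qN$ trials. The second is its limit as $q,v\to0$ with $\nu=v/q$ fixed.

If $\rho(\tau)$ is the unbroken fraction, the fracture energy per fiber, $\int\sigma\,d\delta$, is respectively

$$
E_f=\frac{v^2}{2}\sum_{m\ge0}(2m+1)\rho(mq),\qquad\quad E_f=\nu^2\int_0^\infty\tau\rho(\tau)\,d\tau . \tag{2.4}
$$

A perfectly brittle bundle, failing at $\delta=1$, has $E_f=1/2$.

## III. RESULTS AND DISCUSSIONS

### Stress vs. strain

A *$k$-block* is a set of $k$ consecutive unbroken fibers. Let $NZ_k(j)$ be the number of $k$-blocks after $j$ trials, so that $Z_1$ is the unbroken fraction. Given a protocol, define

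$$
\Lambda=\int_0^\tau a\,d\tau',\qquad x=e^{-\Lambda},\qquad \beta=bx,\qquad w=bx+c(1-x), \tag{3.1}
$$

$$
g=\frac{ax+b(1-x)}{1-\beta},\qquad y=\exp\Big(-\int_0^\tau g\,d\tau'\Big), \tag{3.2}
$$

$$
I(\tau)=2\int_0^\tau (1-c)(1-x)\,g\,y^2\,\exp\Big(-\int_{\tau'}^{\tau}c\,d\tau''\Big)\,d\tau' . \tag{3.3}
$$

Since $b(0^+)<1$ and $x\le e^{-a(0^+)\tau}$, we have

$$
\beta_*=\sup_{\tau>0}\beta(\tau)<1. \tag{3.4}
$$

**Theorem 1.** *For every protocol and all $k$ and $\tau$, $Z_k(\lfloor N\tau\rfloor)$ converges in $L^1$, as $N\to\infty$, to $\rho_k(\tau)$, where*

$$
\rho_k=y^2x^{k-2}\quad(k\ge2),\qquad \rho\equiv\rho_1=(2-x)y^2+I. \tag{3.5}
$$

*For the protocols (2.3), the stress therefore converges to $\delta\rho$, and the energy converges to (2.4).*

The function $I$ is the density of isolated fibers.

*Proof.* **Step 1: equations for finite $N$.** Put

$$
R_n=aZ_{n+1}+b(Z_n-Z_{n+1}),\qquad 0\le R_n\le Z_n .
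$$

For $n\ge2$, this counts the $n$-blocks per fiber, each weighted by the probability that its leftmost fiber breaks when chosen as a seed.

A $k$-block with $k\ge2$ can be destroyed in two ways. One of its $k-2$ interior fibers may be a seed, and it then breaks with probability $a$. Otherwise the seed lies $l\ge0$ places outward from one end of the block, and the crack advances $l$ times to reach that end. Each fiber reached in this way has exactly one unbroken neighbour, so it breaks with probability $b$. Hence the conditional mean decrease of $NZ_k$ in one trial is exactly

$$
(k-2)aZ_k+2\sum_{l\ge0}b^lR_{k+l}\qquad(k\ge2). \tag{3.6}
$$

A single fiber breaks either as a seed or when a crack reaches it. In the second case it breaks with probability $b$ or $c$, according to the state of its far neighbour. The conditional mean decrease of $NZ_1$ is thus

$$
c(Z_1-2Z_2+Z_3)+2b(Z_2-Z_3)+aZ_3+2\sum_{l\ge0}b^l\big[bR_{l+3}+c(R_{l+2}-R_{l+3})\big]. \tag{3.7}
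$$

**Step 2: the solution.** Substituting (3.5) in (3.6) gives $[(k-2)a+2g]\rho_k$, which equals $-\dot\rho_k$. Substituting it in (3.7) gives

$$
cI+y^2[\,2b(1-x)+ax+2gw\,].
$$

This equals $-\dot\rho_1$, because of the identity $g(1-bx)=ax+b(1-x)$ and the equation

$$
\dot I=-cI+2(1-c)(1-x)gy^2, \tag{3.8}
$$

which follows from (3.3). All the $\rho_k$ equal 1 at $\tau=0$, while $Z_k(0)\to1$.

**Step 3: bounds uniform in $N$.** Write $a_j=a(j/N)$, and similarly for $b$ and $c$. Drop the sum in (3.6) and use the monotonicity of $a$. Note also that an unbroken fiber breaks in trial $j$ with probability at least $a_j/N$. This gives

$$
\mathbb EZ_k(j)\le x(j/N)^{k-2}\quad(k\ge2),\qquad \mathbb EZ_1(j)\le x(j/N). \tag{3.9}
$$

Let $S_j$ be the number of fibers broken in trial $j$. A crack of size $s\ge3$ needs an $s$-block, a seed in it, and at least $s-3$ successful tests of probability $b_j$. Since $x((j-1)/N)\le e^{1/N}x(j/N)$ and $s\le N$,

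$$
\mathbb P(S_j=s)\le s\,b_j^{s-3}\,\mathbb EZ_s(j-1)\le e\,s\,\beta_*^{s-3}\,x\big((j-1)/N\big). \tag{3.10}
$$

In particular, $\mathbb ES_j^2$ is bounded uniformly in $j$ and $N$.

**Step 4: convergence.** Fix $k\ge2$, put $J=\lfloor N\tau\rfloor$, and let $\pi_j=\prod_{i=j+1}^{J}[1-(k-2)a_i/N]$. Iterating (3.6) gives

$$
Z_k(J)=\pi_0Z_k(0)-\frac2N\sum_{j=1}^J\pi_j\sum_{l\ge0}b_j^lR_{k+l}(j-1)+\sum_{j=1}^J\pi_j\eta_j ,
$$

where the $\eta_j$ are martingale differences. One trial changes $NZ_k$ by at most $S_j+k$. Hence $\mathbb E\eta_j^2=O(N^{-2})$, and the last sum is $O(N^{-1/2})$ in $L^2$.

As $j/N\to\tau'$, we have $\pi_j\to[x(\tau)/x(\tau')]^{k-2}$. By Step 2, the $\rho_k$ satisfy the limiting integral identity, without the martingale term. Define

$$
d_k(\tau)=\limsup_{N\to\infty}\mathbb E\,\big|Z_k(\lfloor N\tau\rfloor)-\rho_k(\tau)\big|\le2x^{k-2}.
$$

By (3.9), $b_j^l\,\mathbb ER_{k+l}(j-1)\le(\beta_*e^{1/N})^l$, which is summable uniformly for large $N$. Also, the monotone functions $a,b,c$ are continuous almost everywhere. We may therefore subtract the two identities and apply the reverse Fatou lemma:

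$$
d_k(\tau)\le2\int_0^\tau\Big[\frac{x(\tau)}{x(\tau')}\Big]^{k-2}\sum_{l\ge0}b(\tau')^l\,\big[d_{k+l}(\tau')+d_{k+l+1}(\tau')\big]\,d\tau' .
$$

The bounded function $F=\sup_{k\ge2}d_k/x^{k-2}$ thus obeys

$$
F(\tau)\le\frac{4}{1-\beta_*}\int_0^\tau F(\tau')\,d\tau'.
$$

Gronwall's lemma gives $F=0$.

For $k=1$ use the same representation, based on (3.7), with $\pi_j=\prod(1-c_i/N)$. The remaining terms contain only $Z_k$ with $k\ge2$, whose convergence has just been proved. Finally, the energy converges by dominated convergence, using the second bound in (3.9). ∎

For stepwise traction, $x$ and $y$ are elementary. If the subscript $m$ refers to the end of step $m$, then

$$
x_m=x_{m-1}e^{-qa_m},\qquad
y_m=y_{m-1}\,e^{-qb_m}\left(\frac{1-b_mx_{m-1}}{1-b_mx_m}\right)^{(a_m-b_m+b_m^2)/(a_mb_m)} . \tag{3.11}
$$

For the constant protocol $p\equiv1$, which describes infinite temperature, the solution reduces to

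$$
x=e^{-\tau/3},\qquad y^2=\frac{x^3}{2-x},\qquad I=0,\qquad \rho=e^{-\tau}. \tag{3.12}
$$

### Energy vs. temperature

Consider smooth traction. Cascades become certain to propagate when $p=2$, that is, at $\delta_c=\sqrt{1+t\ln2}$ and $\tau_c=\delta_c/\nu$. A subscript $c$ will denote a value at this point. The brittle regime is controlled by the single parameter

$$
\varepsilon=\Lambda(\tau_c)=\frac1{3\nu}\int_0^{\delta_c}e^{(\delta^2-1)/t}\,d\delta . \tag{3.13}
$$

Laplace's method gives $\varepsilon\simeq t/(3\nu)=qt/(3v)$ as $t\to0$.

Before $\tau_c$ we may use $b=p/2$ as the variable, with $b_0\le b\le1$ and $b_0=\frac12e^{-1/t}$. Then

$$
d\Lambda=\varepsilon\mu(b)\,db,\qquad \mu(b)=\frac{t}{\delta(b)\int_0^{\delta_c}p\,d\delta},\qquad \delta(b)=\sqrt{1+t\ln 2b}. \tag{3.14}
$$

Here $\mu$ is a decreasing probability density that depends only on $t$. The inequality $\delta^2-\delta'^2\ge\delta(\delta-\delta')$ gives

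$$
\int_0^\delta p\,d\delta'\le p(\delta)\min\{\delta,t/\delta\}\le p(\delta)\sqrt t. \tag{3.15}
$$

**Lemma 1.** *For $\varepsilon\le1/8$ the following hold, with constants independent of $t$ and $\nu$.*

*(a) $\mu\ge\frac12$ on $[b_0,1]$ and $\mu\le4$ on $[\frac34,1]$. Moreover, $0\le\varepsilon-\Lambda\le4\varepsilon(1-b)$ for $\tau\le\tau_c$.*

*(b) $-\ln y\le6\Lambda$ for $b\le\frac34$, and $-\ln y=O(\varepsilon\ln\frac1\varepsilon)$ for all $\tau\le\tau_c$.*

*(c) $I\le6\varepsilon^2$ and $\int_0^\infty cI\,d\tau\le6\varepsilon^2$.*

*(d) For $\theta=\tau-\tau_c\ge0$, we have $y(1-x)=y_c(1-x_c)e^{-\theta}$ and $I=I_ce^{-\theta}$.*

*Proof.* (a) By (3.15), $\int_0^{\delta_c}p\,d\delta\le2t/\delta_c$, so $\mu\ge\mu(1)\ge\frac12$. For $b\ge\frac34$, monotonicity gives $(b-\frac12)\mu(b)\le1$. The last claim follows from $\varepsilon-\Lambda=\varepsilon\int_b^1\mu$. For $b<\frac34$ one uses $\int_b^1\mu\le1\le4(1-b)$.

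(b) Before $\tau_c$ we have $b=3a/2$, so $g\le3a/[2(1-\beta)]$. For $b\le\frac34$ this is at most $6a$. For $b\ge\frac34$, part (a) gives $\Lambda\ge\varepsilon/8$, hence $1-\beta\ge\max\{1-b,\varepsilon/16\}$. Integrate, using $a\,d\tau=\varepsilon\mu\,db$.

(c) The source term in (3.8) vanishes unless $b<\frac12$. In that range $g\le3a$ and $1-x\le\varepsilon$, so its total integral is at most $6\varepsilon^2$.

(d) After $\tau_c$ we have $b=c=1$, so $g=1+\frac{d}{d\tau}\ln(1-x)$ and $\dot I=-I$. ∎

**Theorem 2.** *(i) For smooth traction with fixed $\nu$, as $t\to0$ at fixed $\omega=(\delta^2-1)/t$,*

$$
\sigma\longrightarrow
\begin{cases}
1,&\omega\le\ln2,\\
4e^{-2\omega},&\ln2\le\omega\le\ln3,\\
\frac49(1+\omega-\ln3)^{-2},&\omega\ge\ln3 .
\end{cases} \tag{3.16}
$$

*Moreover,*

$$
E_f=\frac12+\Big(\frac{\ln2}{2}+\frac{13}{36}\Big)t+o(t). \tag{3.17}
$$

*(ii) As $t\to\infty$, $E_f\to\nu^2$ for smooth traction, and $E_f\to\frac{v^2}{2}(1+e^{-q})/(1-e^{-q})^2$ for stepwise traction.*

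*(iii) For smooth traction with $\nu\le1/\sqrt2$, the energy attains its maximum at a finite positive temperature.*

*Proof.* (i) Since $\delta\,d\delta=\frac t2\,d\omega$,

$$
\frac2t\Big(E_f-\frac12\Big)=\ln2-\int_{-1/t}^{\ln2}(1-\rho)\,d\omega+\int_{\ln2}^\infty\rho\,d\omega . \tag{3.18}
$$

Consider the first integral, and note that $0\le1-\rho\le1-y^2$. For $b\le\frac34$, Lemma 1(b) and (3.15) bound this by $12\Lambda\le4e^\omega\sqrt t/\nu$. On the remaining interval, of bounded length, it is $O(\varepsilon\ln\frac1\varepsilon)$. So the first integral tends to zero, and the first line of (3.16) holds.

In the second integral, Lemma 1(d) gives

$$
\rho=(2-x)\,y_c^2\,e^{-2\theta}\Big(\frac{1-x_c}{1-x}\Big)^2+I_ce^{-\theta}. \tag{3.19}
$$

The last term contributes $O(\varepsilon^2/t)=O(t)$. At fixed $\omega$ we have $\theta\to0$, $\Lambda\to0$ and $y_c\to1$. Furthermore,

$$
\frac{d(\Lambda/\varepsilon)}{d\omega}=\frac{ta}{2\nu\delta\varepsilon}\longrightarrow\frac{3a}2 .
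$$

Hence $\Lambda/\varepsilon\to L(\omega)$, where $L=e^\omega/2$ for $\omega\le\ln3$ and $L=\frac32(1+\omega-\ln3)$ beyond. Thus $\rho\to L^{-2}$, which completes (3.16).

To pass to the limit under the integral, use

$$
\varepsilon+\tfrac23\theta\le\Lambda\le\varepsilon+\theta,\qquad 1-x\ge\frac{\Lambda}{1+\Lambda},\qquad \omega-\ln2=\frac{\nu\theta(2\delta_c+\nu\theta)}t .
$$

For small $t$ these give $1+\omega-\ln2\le C(1+\theta)\Lambda/\varepsilon$, where $C$ depends only on $\nu$. The first term of (3.19) is therefore at most a constant times

$$
(1+\theta)^4e^{-2\theta}\,(1+\omega-\ln2)^{-2}.
$$

Since $(1+\theta)^4e^{-2\theta}$ is bounded, dominated convergence applies. The second integral in (3.18) tends to $\int_{\ln2}^\infty L^{-2}d\omega=\frac5{18}+\frac49=\frac{13}{18}$, which proves (3.17).

(ii) At fixed $\tau$ we have $p\to1$, so (3.1)–(3.3) converge to (3.12). By (3.9), $\rho\le\exp(-e^{-1/t}\tau/3)$. We may therefore insert $\rho=e^{-\tau}$ in (2.4).

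(iii) The same domination shows that $E_f$ is continuous in $t$. It exceeds $\frac12$ for small $t$, and both of its limits are at most $\frac12$. ∎

Theorem 2 accounts for three observations of [3]: the energy does not depend on the velocity at low temperature, it has a maximum at slow traction, and it then falls below the brittle value. The last effect has a simple origin. At high temperature the fibers break at a rate of order one per unit of $\tau$, so the bundle is exhausted at a strain of order $v/q$.

The agreement with [3] is qualitative. With the value $q=0.1$ quoted there, $v=0.005$ gives a high-temperature energy far below $1/2$, whereas [3] reports an increasing energy at that velocity. The reported trends would correspond to $v/q$ of order one. We have not identified the cause of this difference.

### Frequency vs. size of cracks

Define

$$
h_1=cI+y^2\big[2b(1-x)(1-w)+ax(1-w)^2\big], \tag{3.20}
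$$

and, for $s\ge2$,

$$
h_s=y^2w(1-\beta)\beta^{s-2}\Big[2b(1-x)+2ax(1-w)+(s-2)\frac ab\,w(1-\beta)\Big]. \tag{3.21}
$$

**Theorem 3.** *For every protocol, the total number of cracks of size $s$, divided by $N$, converges in $L^1$ to*

$$
H_s=\int_0^\infty h_s\,d\tau .
$$

*Moreover, $H_s^{1/s}\to\beta_*<1$ as $s\to\infty$. Put $\xi=-1/\ln\beta_*$. For every $\gamma>1$, the probability that some crack is larger than $\gamma\,\xi\ln N$ tends to zero.*

*Proof.* Whether a trial produces a crack on $s$ given fibers depends on those fibers and on two more on each side. By inclusion–exclusion, the conditional probability of $S_j=s$ is a linear combination of $Z_1,\dots,Z_{s+4}$ with bounded coefficients. By Theorem 1, its limit is found by substituting (3.5).

Under (3.5), a block of at least two fibers is prolonged at either end with weight $x$ and terminated with weight $1-x$, independently at the two ends. Seeds with no, one and two unbroken neighbours therefore break at the rates $cI$, $2b(1-x)y^2$ and $axy^2$.

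On a side with an unbroken neighbour, the crack breaks that neighbour with weight $bx+c(1-x)=w$. It breaks at least $i\ge1$ fibers on that side with weight $(bx)^{i-1}w$. So it breaks none with weight $1-w$, and exactly $i$ with weight $w(1-\beta)\beta^{i-1}$. Adding the contributions of the seed and the two sides gives (3.20) and (3.21).

Up to trial $\lfloor N\tau\rfloor$, the number of cracks of size $s$ differs from the sum of these conditional probabilities by a martingale of variance at most $N\tau$. The expected number of later cracks is at most $Nx(\lfloor N\tau\rfloor/N)$, by (3.9). Letting $N\to\infty$ and then $\tau\to\infty$ proves the convergence.

Summing (3.10) over $j$ bounds the expected number of cracks of size $s\ge3$ by

$$
e\,s\,\beta_*^{s-3}\,[1+N/a(0^+)].
$$

This proves the claim about the largest crack, and also $\limsup H_s^{1/s}\le\beta_*$. Conversely, for $s\ge3$, $h_s$ is at least $\beta^{s-2}$ times a positive function that does not depend on $s$. Since $b$ is nondecreasing and $x$ is continuous, $\beta$ exceeds any number below $\beta_*$ on some interval. Hence $\liminf H_s^{1/s}\ge\beta_*$. ∎

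There is thus no temperature or velocity at which the (1+1)-dimensional histogram has a power-law tail. Cracks comparable with the bundle are a finite-size effect. A power law does appear over a window of sizes, which the next theorem determines.

**Theorem 4.** *For smooth traction with $\varepsilon\le1/8$, uniformly in $s\ge1$, $t$ and $\nu$,*

$$
H_s=\varepsilon\,[\phi_t(s)+\varepsilon]\,e^{-\varepsilon s}\,\big[1+O(\sqrt\varepsilon)\big],\qquad
\phi_t(s)=s\int_{b_0}^1(1-b)^2b^{s-1}\mu(b)\,db . \tag{3.22}
$$

*At fixed $t$, $s^2\phi_t(s)\to2\mu(1)$ as $s\to\infty$. If $t\to0$ and $\varepsilon\to0$, then, uniformly in $s$,*

$$
H_s=\varepsilon\left[\frac{2}{(s+1)(s+2)}+\varepsilon\right]e^{-\varepsilon s}\,[1+o(1)]. \tag{3.23}
$$

*Proof.* We split the integral for $H_s$ at $\tau_c$.

After $\tau_c$ we have $w=1$ and $\beta=x$. For $s\ge2$, Lemma 1(d) turns (3.21) into

$$
h_s=-\frac d{d\tau}\big[y^2(1-x)^2x^{s-2}\big].
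$$

This part of $H_s$ is therefore

$$
y_c^2(1-x_c)^2x_c^{s-2}=\varepsilon^2e^{-\varepsilon s}\big[1+O(\varepsilon\ln\tfrac1\varepsilon)\big]. \tag{3.24}
$$

For $s=1$ only the term $cI$ remains after $\tau_c$. Its integral over all times is $O(\varepsilon^2)$, by Lemma 1(c), and we omit it from $h_1$ in what follows.

Before $\tau_c$, put $\zeta=1-b$. Here $0\le c-b\le b$ and $1-x\le\varepsilon$. Consequently $w=b[1+O(\varepsilon)]$, and both $1-w$ and $1-\beta$ equal $\zeta+O(\varepsilon)$. For all $s\ge1$ this gives

$$
h_s=a\,y^2\,s\,b^{s-1}x^s\,[\zeta^2+O(\varepsilon\zeta+\varepsilon^2)].
$$

By Lemma 1(a), $1\le e^{\varepsilon s}x^s\le e^{4\varepsilon s\zeta}$. Also $b^{s-1}e^{4\varepsilon s\zeta}\le e^{1-s\zeta/2}$, because $\varepsilon\le1/8$. Hence

$$
e^{\varepsilon s}h_s=a\,y^2\Big\{s\zeta^2b^{s-1}+O\big(s\,e^{-s\zeta/2}\,[\varepsilon s\zeta^3+\varepsilon\zeta+\varepsilon^2]\big)\Big\}.
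$$

Now integrate, using $a\,d\tau=\varepsilon\mu\,db$. We have $\int\zeta^ie^{-s\zeta/2}\mu\,db=O(s^{-i-1})$ for $i=0,1,3$. Indeed, $\mu\le4$ on $[\frac34,1]$, and the rest of the integral is at most $e^{-s/8}$. With Lemma 1(b), this part of $H_s$ equals

$$
\varepsilon e^{-\varepsilon s}\Big\{\phi_t(s)\big[1+O(\varepsilon\ln\tfrac1\varepsilon)\big]+O(\varepsilon/s+\varepsilon^2)\Big\}. \tag{3.25}
$$

Since $\mu\ge\frac12$ on $[\frac12,1]$, $\phi_t(s)$ is at least an absolute constant times $s^{-2}$. Moreover, $\varepsilon/s\le\frac12\sqrt\varepsilon\,(s^{-2}+\varepsilon)$. Adding (3.24) and (3.25) proves (3.22). For $s=1$, the terms of order $\varepsilon^2$ fall within the stated error.

Finally,

$$
s\int_0^1(1-b)^2b^{s-1}db=\frac2{(s+1)(s+2)}.
$$

For large $s$ this integral concentrates at $b=1$, where $\mu$ is continuous. This gives the limit of $s^2\phi_t(s)$.

As $t\to0$, (3.14) shows that $\mu\to1$ uniformly on $[\eta,1]$ for every $\eta>0$. The mass of $\mu$ below $\eta$ then tends to $\eta$. For $\eta\le\frac12$, that region contributes $O(s\eta^{s})=O(\eta/s^2)$ to $\phi_t(s)$. Letting $\eta\to0$ proves (3.23). ∎

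The brittle histogram therefore has three parts:

- For $1\ll s\ll\varepsilon^{-1/2}$ it decays as $s^{-2}$. These cracks form while $b$ is swept towards 1.
- For $\varepsilon^{-1/2}\ll s\ll\varepsilon^{-1}$ it is flat. These cracks remove, each in one event, the intervals left between the earlier cracks.
- Beyond $\varepsilon^{-1}$ it decays exponentially. At low temperature the cutoff is $\varepsilon^{-1}\simeq3v/(qt)$.

The exponent is 2, and not the value 1.02 fitted in [3]. However, (3.23) gives $H_1/H_2\to2$, which is a logarithmic slope of exactly $-1$ at the start of the histogram. This, together with the plateau, may explain the fitted value.

The solution also reproduces the shift of the peak from $s=1$ to $s=2$ seen in [3]. By (3.23), the peak is at $s=1$ in the low-temperature brittle limit. As $t\to\infty$, for either protocol, (3.12) gives

$$
h_1=\frac{x^4(6-6x+x^2)}{12(2-x)},\qquad
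h_s=\frac{x^3(2-x)}4\Big(\frac x2\Big)^{s-2}\Big[1-x+\frac{x^2}3+(s-2)\frac{(2-x)^2}6\Big].
$$

The limit may be taken under the integral, since $h_s\le\rho$. With $d\tau=-3\,dx/x$ we find

$$
H_1\to\frac{43}{15}-4\ln2\approx0.094,\qquad H_2\to\frac7{48}\approx0.146 .
$$

Since $(2-x)^2/6\le1-x+x^2/3$, we have $h_{s+1}\le xh_s$ for $s\ge2$. The limiting histogram therefore peaks at $s=2$, at every velocity.

### Other lattices

Now place the fibers on the vertices of any graph with coordination numbers at most $D$, where $D\ge2$. For example, $D=3,4,6$ covers the honeycomb, square and triangular bundles in (2+1) dimensions. The rule (2.1) is unchanged.

When a fiber breaks, one test is scheduled for each of its unbroken neighbours. Tests are carried out in any order, using the current value of $n$, and a test addressed to a fiber that has meanwhile broken is discarded.

**Lemma 2.** *Let $p<D/(D-1)$, and put*

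$$
M(p)=\max\Big\{1,\ \frac p{D-(D-1)p}\Big\}.
$$

*In any configuration, a trial that selects an unbroken fiber breaks on average at most $pM(p)$ fibers.*

*Proof.* A fiber with a scheduled test has a broken neighbour, so $n\le D-1$. For such $n$,

$$
\frac p{n+1}(1+nM)\le M .
$$

For $p\le1$ this holds because $M=1$. For $p>1$ the left side increases with $n$, and equality holds at $n=D-1$.

Thus the number of fibers broken in the trial, plus $M$ times the number of scheduled tests, is a nonnegative supermartingale. After the test of the seed, its mean is at most $p(1+nM)/(n+1)\le pM$. The cascade ends after finitely many tests, and the claim follows. ∎

On a tree with $p=1$, every inequality in this proof is an equality. This explains the simple law $\rho=e^{-\tau}$ in (3.12).

**Theorem 5.** *Consider smooth traction on any sequence of such graphs with $N\to\infty$. Let $\underline E$ and $\overline E$ be the lower and upper limits of the mean energy per fiber. Then*

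$$
\overline E\le(D+1)^2e^{2/t}\nu^2,\qquad
\liminf_{\nu\to0}\frac{\underline E}{\nu^2}\ge e^{2/t},\qquad
\liminf_{t\to0}\frac{\underline E-\frac12}t\ge\frac12\ln\frac D{D-1}. \tag{3.26}
$$

*In particular, if $\nu<1/[\sqrt2(D+1)]$, the energy is above the brittle value at low temperature and below it at high temperature.*

*Proof.* Put $p_0=e^{-1/t}$. A selected unbroken fiber breaks with probability at least $p_0/(D+1)$. Hence $\mathbb EZ_1(j)\le\exp[-jp_0/((D+1)N)]$, and (2.4) gives the first bound.

By Lemma 2, $\mathbb EZ_1(j)\ge[1-p_jM(p_j)/N]\,\mathbb EZ_1(j-1)$. Therefore, as long as $p(\tau)<D/(D-1)$,

$$
\liminf_{N\to\infty}\mathbb EZ_1(\lfloor N\tau\rfloor)\ge\exp\Big(-\int_0^\tau pM(p)\,d\tau'\Big). \tag{3.27}
$$

As $\nu\to0$ at fixed $\tau$, the right side tends to $e^{-p_0\tau}$. Fatou's lemma gives the second bound.

For the third, fix $p_1$ with $1<p_1<D/(D-1)$. While $p\le p_1$, (3.15) shows that the right side of (3.27) is at least $1-M(p_1)\,p\sqrt t/\nu$. Integrating over $\omega=\ln p$ from $-1/t$ to $\ln p_1$ gives

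$$
\underline E\ge\frac12+\frac t2\Big[\ln p_1-\frac{p_1M(p_1)\sqrt t}\nu\Big].
$$

Let $t\to0$, and then let $p_1\to D/(D-1)$. ∎

## IV. CONCLUSION

The three quantities that Bernardes and Moreira obtained by simulation now have exact expressions in (1+1) dimensions, for any temperature and velocity. The stress is given by (3.5), the energy by (2.4), and the histogram by (3.20) and (3.21).

For smooth traction the energy starts as $\frac12+(\frac{\ln2}2+\frac{13}{36})t$ and tends to $(v/q)^2$ at high temperature. The histogram always has an exponential tail, so the (1+1)-dimensional model has no critical state. Its apparent scaling is an $s^{-2}$ law confined to sizes below $\varepsilon^{-1/2}$.

The low-energy regime is not special to one dimension. On every lattice of bounded coordination number, the energy at slow traction is of order $(v/q)^2e^{2/t}$, and it falls below the brittle value when the temperature is high enough.

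In (2+1) dimensions we have obtained bounds and not a solution. The crack histogram under traction, and the exact low-temperature energy, remain open there.
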